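\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bH{\mathbb H}
\def\bk{\mathbf k}
\def\bn{\mathbf n}
\def\bu{\mathbf u}
\def\m{\mathfrak m}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title{Multiplicity sequences and the zeroth lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the connected sum of the links of finitely many plane curve cusps. Bodn\'ar and N\'emethi proved that two invariants depend only on the multiset of all entries of the multiplicity sequences of the cusps: the minimum convolution of their semigroup counting functions, and the lattice cohomology $\bH^0(S^3_{-d}(K),a)$.

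We give a short proof, by expressing both invariants through one explicit function which is symmetric in the multiplicities. For the counting functions this takes a dimension count for a single linear map. For $\bH^0$ it takes a change of basis in the plumbing lattice. Neither Ap\'ery sets nor lattice reduction is used. We also shorten the deduction, for two cusps, of the conjecture of de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi from the theorem of Borodzik and Livingston.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{BL} Borodzik and Livingston found a restriction on the singularities of a rational cuspidal plane curve of degree $d$. It prescribes certain values of a function $H$, built from the semigroups of the cusps. In \cite{BN} Bodn\'ar and N\'emethi compared this restriction with a conjecture of \cite{BLMN}, and related $H$ to the zeroth lattice cohomology of a surgery manifold. They then proved a stability theorem: neither $H$ nor this cohomology changes if the multiplicities are redistributed among the cusps. Hence the criterion of \cite{BL} cannot distinguish collections of cusps which differ by such a redistribution.

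Our goal is a simple proof of the stability theorem. Its two parts are proved, independently of each other, in sections \ref{s:count} and \ref{s:lattice}. Section \ref{s:two} is a short complement on the conjecture of \cite{BLMN}. We do not discuss the higher lattice cohomologies.

\subsection{Notations and the theorem from \cite{BN}}\label{ss:not}
Consider $\nu$ cusps, that is, singular irreducible germs of complex plane curves. Let $K_i\subset S^3$ be the link and $\Gamma_i\subset\Z_{\geq0}$ the semigroup of the $i$th one. Set $K=K_1\#\cdots\#K_\nu$. The \emph{counting functions} and their \emph{minimum convolution} $H=H_1\diamond\cdots\diamond H_\nu$ are the following functions on $\Z$:
\[
H_i(l)=\#\{s\in\Gamma_i : s<l\},\qquad
H(l)=\min_{l_1+\dots+l_\nu=l}\ \sum_i H_i(l_i).
\]
The \emph{multiplicity sequence} of a branch lists the multiplicities of the branch and of its successive strict transforms, as long as these are singular. Putting the $\nu$ sequences together and forgetting the order, we get the \emph{multiset of multiplicities} of the collection.

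For $d>0$ the manifold $S^3_{-d}(K)$ has $d$ Spin$^c$--structures, indexed by $a\in\{0,\dots,d-1\}$. The definitions of $\bH^0(S^3_{-d}(K),a)$ and of its normalized Euler characteristic $\eu\bH^0$ are recalled in \ref{ss:def}.

\begin{theorem}[Bodn\'ar, N\'emethi {\cite[Theorem 5.1.3, Corollary 5.1.4]{BN}}]\label{thm:main}
Take two collections of cusps, not necessarily of the same size, with the same multiset of multiplicities. Let $H,K$ and $\overline H,\overline K$ be the associated functions and knots. Then:
\begin{enumerate}
\item[(a)] $H=\overline H$;
\item[(b)] for every $d>0$ and $0\leq a<d$, the graded $\Z[U]$--modules $\bH^0(S^3_{-d}(K),a)$ and $\bH^0(S^3_{-d}(\overline K),a)$ are isomorphic, and the two values of $\eu\bH^0$ agree.
\end{enumerate}
\end{theorem}

\subsection{A symmetric function of the multiplicities}\label{ss:G}
Write $u_+=\max\{u,0\}$. For $k\in\Z$ set $T(k)=k(k+1)/2$, and for $\bk\in\Z^N$ set $T(\bk)=\sum_pT(k_p)$. To a list $\bn=(n_1,\dots,n_N)$ of positive integers we attach
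\begin{equation}\label{eq:G}
G_\bn(l)=\min_{\bk\in\Z^N}\big\{\,T(\bk)+(l-\bk\cdot\bn)_+\big\},\qquad
\delta=\sum_p\frac{n_p(n_p-1)}2,
\end{equation}
where $\bk\cdot\bn=\sum_pk_pn_p$. Both are independent of the order of the list. They are also unaffected by entries equal to $1$, since
\[
T(k)+(u-k)_+\geq k_++(u-k)_+\geq u_+,
\]
with equality for $k=0$.

Thus, if $\bn$ lists the multiplicities, it suffices to show that $H=G_\bn$ (Theorem \ref{thm:H}), and that $\bH^0$ and $\eu\bH^0$ are determined by $d$, $a$, $\delta$ and $G_\bn$ (Theorem \ref{thm:line}).

\subsection{Comparison with earlier work}
The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{BN}. There, part (a) rests on Ap\'ery's theorem \cite{Ap} on how the ordered Ap\'ery set changes under a blowup. It is followed by a comparison with the semigroup $\langle m,m+1\rangle$, carried out in each residue class modulo the multiplicity $m$. Part (b) is then deduced from (a) through the reduction and structure theorems of N\'emethi and Rom\'an \cite{NR}. We need none of these results. Our inputs are the standard plumbing graph of $S^3_{-d}(K)$ and the intersection numbers of exceptional curves.

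Several ideas below have earlier sources. Proposition \ref{prop:blowup} is a variant, for the valuation ideals of a branch, of the inductive step in the Hoskin--Deligne formula for the colength of a complete ideal (\cite{Ho,De}, see also \cite[Chapter 14]{HS}). We prove it directly, without the theory of complete ideals. Extremal problems for sums of triangular numbers similar to (\ref{eq:G}) occur in the work of McDuff on ellipsoid embeddings \cite{McD} and of McCoy on surgeries \cite{McC}. Cutting the lattice into slices along the central vertex is a standard device, cf.\ \cite{NR,OSS}, and Lemma \ref{lem:conn} is an elementary instance of the blowup invariance of lattice cohomology \cite{N}. The gain in part (b) comes from describing the slices in the basis of total transforms, where the multiplicities appear directly and no semigroups are needed.

\section{The counting functions}\label{s:count}

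\subsection{A closed formula for the minimum convolution}
The next statement implies Theorem \ref{thm:main}(a).

\begin{theorem}\label{thm:H}
If $\bn=(n_1,\dots,n_N)$ lists the multiset of multiplicities of a collection of cusps, then $H=G_\bn$.
\end{theorem}

\begin{proof}
We allow smooth branches in the collection, and use induction on $N$. If $N=0$, then all the branches are smooth, so $H_i(l)=l_+$ and $H(l)=l_+=G_\bn(l)$.

Otherwise we may assume that the first branch is singular, of multiplicity $n_1$. Replace it by its strict transform under one blowup. By induction the new collection has minimum convolution $G_{(n_2,\dots,n_N)}$. Substituting Proposition \ref{prop:blowup} below for $H_1$ and interchanging two minima, we get
\[
H(l)=\min_{k\in\Z}\big\{T(k)+G_{(n_2,\dots,n_N)}(l-kn_1)\big\}=G_\bn(l).\qedhere
\]
\end{proof}

\subsection{The effect of one blowup}

\begin{proposition}\label{prop:blowup}
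Let $B$ be a cusp of multiplicity $m$, and let $B'$ be its strict transform under one blowup. Their counting functions satisfy, for all $l\in\Z$,
\[
H_B(l)=\min_{k\in\Z}\big\{T(k)+H_{B'}(l-km)\big\}.
\]
\end{proposition}

\begin{proof}
Since $T\geq0$ and $H_{B'}$ is non-decreasing, we may restrict the minimum to $k\geq0$.

Choose coordinates in which $B$ has a primitive parametrization $(x(t),y(t))$ with $m=\ord x(t)<\ord y(t)$. Then $x$ and $z=y/x$ are coordinates for $B'$. Set
\[
\m=(x,y)\subset R=\C[x,y]\subset R'=\C[x,z],
\]
and for $g\in R'$ let $v(g)\in\Z_{\geq0}\cup\{\infty\}$ be its order in $t$. The semigroups of $B$ and $B'$ are the sets of finite values of $v$ on $R$ and on $R'$. Each value contributes one dimension to the filtration by $v$. Hence the ideals
\[
I=\{g\in R: v(g)\geq l\},\qquad I'=\{g\in R': v(g)\geq l-km\}
\]
have codimensions $H_B(l)$ and $H_{B'}(l-km)$. Each of them contains a power of $x$.

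The linear map
\[
\varphi:\m^k\longrightarrow R'/I',\qquad g\longmapsto g/x^k,
\]
has kernel $I\cap\m^k$, and $\dim R/\m^k=T(k)$. Therefore
\begin{equation}\label{eq:two}
H_B(l)\leq\dim R/(I\cap\m^k)=T(k)+\rank\varphi\leq T(k)+H_{B'}(l-km).
\end{equation}

Now let $k\geq0$ be the largest integer with $I\subset\m^k$. Then the first inequality of (\ref{eq:two}) is an equality, and it remains to show that the image $V$ of $\varphi$ is all of $A=R'/I'$.

Pick $g\in I\setminus\m^{k+1}$, and let $g_k\neq0$ be its homogeneous part of degree $k$. The element $g/x^k$ lies in $I'$. Modulo $x$ it equals $g_k(1,z)$, a nonzero polynomial of degree at most $k$. So $A/xA$ is spanned by $1,z,\dots,z^k$. These belong to $V$, because $z^b=\varphi(x^{k-b}y^b)$. Thus $A=V+xA$. Since $xV\subset V$ and $x$ is nilpotent in $A$, we conclude that
\[
A=V+xA=V+x^2A=\dots=V.\qedhere
\]
\end{proof}

\section{The zeroth lattice cohomology}\label{s:lattice}

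\subsection{The lattice and the weight function}\label{ss:def}
We first recall the standard description of the objects in Theorem \ref{thm:main}(b).

\begin{para}
Take the minimal good embedded resolutions of the $\nu$ cusps, and number all the centers $1,\dots,N$ in the order in which they are blown up. Let $n_p$ be the multiplicity of the strict transform at the $p$th center. In this section, then, $\bn$ consists of the multiset of multiplicities and some additional $1$'s, which do not affect $G_\bn$ and $\delta$.

Let $E_p$ and $e_p$ be the strict and the total transform of the $p$th exceptional curve. The classes $e_p$ are pairwise orthogonal, $e_p^2=-1$, and
\begin{equation}\label{eq:prox}
E_p=e_p-\sum_{q\in A_p}e_q,\qquad A_p\subset\{p+1,\dots,N\}.
\end{equation}
Here $A_p$ is the set of later centers lying on the strict transforms of the $p$th curve. The strict transform of the union of the cusps has intersection number $n_p$ with $e_p$.

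A plumbing graph of $S^3_{-d}(K)$ is obtained from the $\nu$ embedded resolution graphs by replacing all the arrowheads with one common vertex $E_0$, decorated by $-d-\sum_im_i$ (see \cite{BLMN,NR}). Here $m_i$ is the vanishing order of the equation of the $i$th cusp along the exceptional curve which meets its strict transform. The compact part of the total transform of the cusps is $\sum_pn_pe_p$, and intersecting it with the strict transform gives $\sum_im_i=\sum_pn_p^2$. Hence in the plumbing lattice $L=\Z\langle E_0,\dots,E_N\rangle$ one has
\begin{equation}\label{eq:E0}
(E_0,e_p)=n_p,\qquad E_0^2=-d-\sum_pn_p^2.
\end{equation}
\end{para}

\begin{para}
The Spin$^c$--structure $a$ is represented by the characteristic element $\kappa_a:L\to\Z$ given by
\[
\kappa_a(E_p)=-E_p^2-2\quad(p\geq1),\qquad \kappa_a(E_0)=-E_0^2-2-2a.
\]
Thus $a=0$ is the canonical structure. The weight of $D\in L$ is $w(D)=-(D^2+\kappa_a(D))/2$.

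The basis $E_0,\dots,E_N$ divides $L\otimes\R$ into cubes. For $h\in\Z$ let $S_h$ be the union of those cubes, of any dimension, all of whose vertices have weight at most $h$. Following \cite{N},
\[
\bH^0(S^3_{-d}(K),a)=\bigoplus_hH^0(S_h,\Z),\qquad
\eu\bH^0=-\min w+\sum_{h\geq\min w}\big(\#\pi_0(S_h)-1\big).
\]
The grading is given by $h$, and $U$ acts by restriction along $S_h\subset S_{h+1}$. Both invariants depend only on the sets $\pi_0(S_h)$ and on the maps between them.
\end{para}

\subsection{Projection to a line}
For $r\in\Z$ define
\begin{equation}\label{eq:ab}
\alpha_r=\frac{d\,r(r-1)}2+r(a+1-\delta),\qquad
\beta_r=\alpha_r+G_\bn(rd+a+1).
\end{equation}
Let $Y_h\subset\R$ be the union of the integers $r$ with $\alpha_r\leq h$ and of the segments $[r,r+1]$ with $\beta_r\leq h$. These spaces depend only on $d$, $a$, $\delta$ and $G_\bn$, so the next statement implies Theorem \ref{thm:main}(b).

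\begin{theorem}\label{thm:line}
Taking the coefficient of $E_0$ induces bijections $\pi_0(S_h)\to\pi_0(Y_h)$, compatible with increasing $h$. In particular, as graded $\Z[U]$--modules,
\[
\bH^0(S^3_{-d}(K),a)\cong\bigoplus_hH^0(Y_h,\Z).
\]
\end{theorem}

\begin{proof}
Put $e_0=E_0+\sum_{p\geq1}n_pe_p$. By (\ref{eq:prox}) and (\ref{eq:E0}), the classes $e_0,\dots,e_N$ form an orthogonal basis of $L$, and $e_0^2=-d$. For $p\geq1$ we have $\kappa_a(E_p)=\#A_p-1$, so descending induction in (\ref{eq:prox}) gives $\kappa_a(e_p)=-1$. Consequently $\kappa_a(e_0)=d+2\delta-2-2a$.

Write $(r,\bk)$ for the point $re_0+\sum_{p\geq1}k_pe_p$, whose $E_0$--coefficient is $r$. The values just computed give
\[
w(r,\bk)=\alpha_r+T(\bk).
\]
The components of $S_h$ are those of its $1$--skeleton, which has two kinds of edges.

The edges in the directions $E_1,\dots,E_N$ preserve $r$. The slice with a given $r$ contains vertices of $S_h$ exactly when $\alpha_r\leq h$. In that case these edges connect all such vertices, by Lemma \ref{lem:conn} below.

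An edge in the direction $E_0$ joins $(r,\bk)$ to $(r+1,\bk-\bn)$. We have
\begin{equation}\label{eq:shift}
T(\bk-\bn)=T(\bk)-\bk\cdot\bn+\delta,\qquad
\alpha_{r+1}=\alpha_r+rd+a+1-\delta.
\end{equation}
So the larger of the weights of its two endpoints is
\[
\alpha_r+T(\bk)+(rd+a+1-\bk\cdot\bn)_+ .
\]
By (\ref{eq:G}), the minimum of this over $\bk$ is $\beta_r$. Thus the slices $r$ and $r+1$ are joined by an edge of $S_h$ exactly when $\beta_r\leq h$.

Hence the $1$--skeleton of $S_h$ maps onto $Y_h$, with connected fibers over the integer points. The claim follows.
\end{proof}

\subsection{Connectedness of the slices}
Regard $e_1,\dots,e_N$ as the standard basis of $\Z^N$.

\begin{lemma}\label{lem:conn}
Let $E_1,\dots,E_N$ be any vectors of the form (\ref{eq:prox}), and let $c\geq0$. Every $\bk\in\Z^N$ with $T(\bk)\leq c$ can be joined to $0$ by steps $\pm E_p$ within the set $\{T\leq c\}$.
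\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Since $E_N=e_N$, we can move $\bk=(\bk',k_N)$ to $(\bk',0)$ without increasing $T$. The projections $E'_p\in\Z^{N-1}$ of the vectors $E_p$, $p<N$, are again of the form (\ref{eq:prox}). So $\bk'$ is joined to $0$ by steps $\pm E'_p$ within $\{T\leq c\}$.

It remains to lift each edge $\{\bu,\bu+E'_p\}$ of this path. The point $(\bu,0)+E_p$ is either $(\bu+E_p',0)$ or $(\bu+E_p',-1)$, and in the second case we also add $E_N$. As $T(-1)=T(0)=0$, this joins $(\bu,0)$ to $(\bu+E_p',0)$ within $\{T\leq c\}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The normalized Euler characteristic of $\bH^0$}
Together, Theorems \ref{thm:H} and \ref{thm:line} also recover the following formula, which in \cite[Theorem 3.1.3]{BN} is derived from \cite{NR}.

\begin{corollary}\label{cor:eu}
For all $d>0$ and $0\leq a<d$,
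\[
\eu\bH^0(S^3_{-d}(K),a)=\sum_{\substack{j\equiv a\ ({\rm mod}\ d)\\ 0\leq j\leq2\delta-2}}\big(H(j+1)+\delta-1-j\big).
\]
\end{corollary}

\begin{proof}
Let $\epsilon_h=1$ for $h\geq0$ and $\epsilon_h=0$ otherwise. Since $\min w\leq0$, we have $\eu\bH^0=\sum_{h\in\Z}(\#\pi_0(Y_h)-\epsilon_h)$. We count the components of $Y_h$ by their left endpoints, which are the integers $r+1$ with $\alpha_{r+1}\leq h<\beta_r$.

If $r<0$, then $rd+a+1\leq0$, so $\beta_r=\alpha_r$. The corresponding intervals $[\alpha_{r+1},\alpha_r)$ partition $[0,\infty)$, hence these $r$ contribute exactly $\epsilon_h$ components. Therefore
\[
\eu\bH^0=\sum_{r\geq0}(\beta_r-\alpha_{r+1}).
\]
With $j=rd+a$, the $r$th term is $G_\bn(j+1)+\delta-1-j\geq0$. For $j\geq2\delta-1$ it vanishes, since the choice $k_p=n_p-1$ in (\ref{eq:G}) gives $G_\bn(j+1)\leq j+1-\delta$. Finally, $G_\bn=H$.
\end{proof}

\begin{example}
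Take any collection with multiplicities $3,2,2,2$, and let $d=5$, $a=0$. Then $\delta=6$, and (\ref{eq:G}) and (\ref{eq:ab}) give:

\vspace{2mm}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$r$ & $0$ & $1$ & $2$ & $3$\\ \hline
$G_\bn(5r+1)$ & $1$ & $3$ & $6$ & $10$\\ \hline
$\alpha_r$ & $0$ & $-5$ & $-5$ & $0$\\ \hline
$\beta_r$ & $1$ & $-2$ & $1$ & $10$\\ \hline
\end{tabular}
\end{center}
\vspace{2mm}

\noindent Two components appear at level $-5$ and merge at level $-2$. Two more appear at level $0$, and all merge at level $1$. Hence $\eu\bH^0=5+3+2=10$.
\end{example}

\section{A complement on curves with at most two cusps}\label{s:two}

\subsection{}
Set $P_i(t)=\sum_{s\in\Gamma_i}t^s$, so that $\Delta_i(t)=(1-t)P_i(t)$ is the Alexander polynomial of $K_i$. Define $F$ by
\[
\sum_{k\geq0}F(k)t^k=\frac{\Delta_1(t)\cdots\Delta_\nu(t)}{(1-t)^2}.
\]
Suppose that the cusps are those of a rational cuspidal plane curve of degree $d$, and let $0\leq j\leq d-3$. The theorem of \cite{BL} states that $H(jd+1)=(j+1)(j+2)/2$. The conjecture of \cite{BLMN}, in the form given in \cite[\S2.1]{BN}, asks whether $F(jd)\leq(j+1)(j+2)/2$.

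For $\nu\leq2$ the conjecture therefore follows from the inequality below. This was proved in \cite{BN} with lattice cohomology, and by Nayar and Pilat \cite{NP} by a computation with the gaps of the semigroups. The counting step we use is theirs. Applying it to the semigroup elements rather than to the gaps removes the computation.

\begin{proposition}
If $\nu\leq2$, then $F(k)\leq H(k+1)$ for all $k\geq0$.
\end{proposition}

\begin{proof}
For $\nu=1$ the series is $P_1/(1-t)$, and equality holds. For $\nu=2$ it is $P_1P_2$, so $F(k)$ counts the pairs $(s_1,s_2)\in\Gamma_1\times\Gamma_2$ with $s_1+s_2=k$. If $l_1+l_2=k+1$, then each such pair has $s_1<l_1$ or $s_2<l_2$, and either entry determines the pair. Hence $F(k)\leq H_1(l_1)+H_2(l_2)$.
\end{proof}

\begin{remark}
For $\nu=3$ an extra factor $1-t$ appears, and the conjecture fails. The counterexample found in \cite{BN} is the curve of degree $8$ from \cite{FZ} with semigroups $\langle6,7\rangle$, $\langle2,9\rangle$, $\langle2,5\rangle$. Indeed, modulo $t^9$,
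\[
P_1P_2\Delta_3\equiv(1+t^2+t^4+2t^6+t^7+2t^8)(1-t+t^2-t^3+t^4),
\]
so $F(8)=4>3$.
\end{remark}

\end{document}
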